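\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,ntheorem}
\usepackage[margin=2.6cm]{geometry}
\theoremstyle{change}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theorembodyfont{\upshape}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\cali}{\mathcal{I}}
\newcommand{\calj}{\mathcal{J}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\calv}{\mathcal{V}}
\newcommand{\vep}{\varepsilon}
\newcommand{\vth}{\vartheta}
\newcommand{\La}{\Lambda}
\newcommand{\Qi}{Q^{\tt i}}
\newcommand{\halmos}{\quad\hfill\mbox{$\Box$}\par\medskip}
\newcommand{\pf}[1]{\par\medskip\noindent{\bf #1: }}
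\begin{document}

\noindent{\Large\bf Ergodic branching diffusions with immigration:\\
minimax rates for the diffusion coefficient\\
in every dimension and over every polynomial time horizon}

\vskip1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract: }
A stationary branching diffusion with immigration (BDI) in $\bbr^d$ is observed at times $i\Delta$, without particle identities, during a time of expected length $T$. We estimate its diffusion matrix, of H\"older smoothness $\beta\ge2$, at a point. For $d\ge3$ and $T$ bounded by any power of $1/\Delta$, the minimax root mean squared error is of exact order
$$
T^{-\frac{\beta}{d-2}}\;+\;(\Delta/T)^{\frac{\beta}{2\beta+d}}\;+\;\Delta/\log(e+T\Delta^{1+d/\beta})\;.
$$
The first term is exponentially small in $T$ for $d=2$, and absent for $d=1$. The three terms come from the time needed to reach a small ball, from the sample size, and from small displacements of offspring. For $d=1$ and bounded expected time, the resulting risk is the square of the bound of Hammer, H\"opfner and Berg. For $d\ge2$, uniformly consistent estimation in bounded expected time is impossible.}

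\vskip1cm

When a BDI process is recorded on a time grid of mesh $\Delta$, the data are finite point sets, and nothing tells which points belong to the same particle. Brandt \cite{Br-05} and Berg \cite{Be-15} developed algorithms which match successive configurations, and applied them to statistical inference. The work closest to ours is Hammer, H\"opfner and Berg \cite{HHB-19}. They cut an interval into about $\Delta^{-1/2}$ cells and wait, for a time of bounded expectation, until every cell has supplied one reconstructed increment. For $d=1$ and a diffusion coefficient of smoothness $\beta\ge2$, their kernel estimator has pointwise squared risk $\calo(\Delta^{\beta/(2\beta+1)})$ (theorem 4.3.1 there). They give no lower bound for the BDI experiment, and no rate for $d\ge2$.

More is known about a single diffusion path. In dimension one, the usual regression rate in the number of observations is minimax; see Hoffmann \cite{Ho-99} for a fixed horizon and Comte, Genon-Catalot and Rozenholc \cite{CGR-07} for a growing one. Hoffmann and Ray \cite{HR-22} obtain the $L^2$-minimax rate $(\Delta/T)^{\beta/(2\beta+d)}$ for the sufficiently smooth scalar diffusivity of a reflected diffusion in $\bbr^d$, in regimes where $T\to\infty$ and $T\Delta\to0$. Schmisser \cite{Sc-13} gives risk bounds for scalar diffusions with jumps. Jacod and Rei\ss\ \cite{JR-14} show that small jumps can imitate a Brownian component up to a given frequency, and that for L\'evy processes the empirical characteristic function attains the resulting bound.

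We determine the pointwise minimax rate in the BDI model, for the full diffusion matrix, with drift and branching mechanism unknown (theorems \ref{thm:time} and \ref{thm:rate}). The regression rate turns out to be correct only in an intermediate range of horizons. In the situation of \cite{HHB-19} we obtain the squared risk $\calo(\Delta^{2\beta/(2\beta+1)})$, which is optimal, under weaker assumptions (theorem \ref{thm:d1}).

From \cite{HHB-19} we keep the idea of waiting until prescribed cells are filled. We fill them from one-particle configurations only, so that no matching is needed. The main difficulty is an accuracy better than $\Delta$, where drift, branching and the variation of the coefficients all cause a bias of order $\Delta$. The use of high frequencies in this range, in both bounds, comes from \cite{JR-14}. To make it work for position-dependent coefficients, we invert a Duhamel formula for the upper bound, and cancel the effect of a diffeomorphism by jumps for the lower bound.

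Section \ref{sec:setting} gives the model and the results. Section \ref{sec:scheme} treats the regression schemes and the time needed to fill them. The upper bounds are proved in section \ref{sec:upper}, the lower bounds in section \ref{sec:lower}.

\section{Setting and main results}\label{sec:setting}

We write $B_r$ for the ball of radius $r$ around $0$ in $E=\bbr^d$, and $|\cdot|$ for Euclidean and operator norms. For symmetric matrices, $A:A'={\rm tr}(AA')$. The density of $\mathcal N(0,\Sigma)$ is $\varphi_\Sigma$, with $\varphi_t:=\varphi_{tI}$ and $\varphi:=\varphi_1$. Fourier transforms are $\widehat f(\xi)=\int e^{-i\xi\cdot z}f(z)dz$. We fix a smooth even function $\chi$ with $1_{B_1}\le\chi\le1_{B_2}$.

\subsection{BDI processes and the statistical model}

The process $\eta=(\eta_t)$ is that of \cite{HHB-19}, section 1.1. Particles move independently according to
$$
d\xi_t=b(\xi_t)\,dt+\sigma(\xi_t)\,dW_t\;,\qquad a:=\sigma\sigma^\top .
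$$
A particle at $y$ dies at rate $\kappa(y)$. With probability $p_k(y)$ it leaves $k$ children, whose displacements from $y$ have an arbitrary joint law $K_2((y,k),\cdot)$. Put $\rho=\sum_kkp_k$. Immigrants arrive at rate $c$, at positions with law $\Qi$. An immigrant together with its descendants is a {\em family}, and $\zeta$ denotes the life time of a family. The void configuration is $\delta$. One-particle configurations are identified with points of $E$, and $(\calf_t)$ is the filtration of $\eta$.

Fix $\beta\ge2$ and $L,M\ge4$, and let $\beta'$ be the largest integer strictly below $\beta$. The $C^\beta$-norm on a ball is the maximum of the sup norms of the derivatives of orders $0,\ldots,\beta'$ and of the $(\beta-\beta')$-H\"older constants of those of order $\beta'$. Let $\calm$ be the set of symmetric matrices with spectrum in $[1/L,L]$. The class $\Theta$ consists of all models $\theta$ with the following properties.

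\noindent{\bf (H1)} $b$ and $\sigma$ are $L$-Lipschitz and $|b(0)|\le L$. On $B_{2M}$, $a$ takes values in $\calm$ and its entries have $C^\beta$-norm at most $L$.

\noindent{\bf (H2)} $\kappa\le L$, $\;\rho\le L$, $\;1/L\le c\le L$, $\;\Qi(B_M)\ge1/L$.

\noindent{\bf (H3)} $E(\zeta^2)\le L$.

As in \cite{HHB-19}, the observed process is stationary. It is thus the superposition of independent families which arrive at the times of a Poisson process on $\bbr$. Every model admitted in theorem 4.3.1 of \cite{HHB-19} belongs to $\Theta$ for $L,M$ large enough; in particular, the exponential stability assumed there gives $\zeta$ an exponential tail. We need no higher reproduction moments, no condition on $K_2$ and no global heat kernel bounds. For instance, Ornstein--Uhlenbeck motion is allowed.

\begin{defn}
A {\em procedure} consists of a $\Delta\bbn_0$-valued stopping time $\tau$ for the observed point measures $\eta_0,\eta_\Delta,\ldots$, and of an estimator $\widehat a$ based on $\eta_0,\eta_\Delta,\ldots,\eta_\tau$. We put
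$$
\calr(T,\Delta):=\inf\Big\{\,\sup_{\theta\in\Theta}\big(E_\theta|\widehat a-a(0)|^2\big)^{1/2}\;:\;(\tau,\widehat a)\mbox{ such that }\sup_{\theta\in\Theta}E_\theta(\tau)\le T\Big\}\;.
$$
\end{defn}

Throughout, $C$ denotes large constants which depend only on $(d,\beta,L,M)$ and may change from line to line. We assume $0<\Delta\le\Delta_0$ and $0<\vep\le\vep_0$, for small constants $\Delta_0,\vep_0$ with the same dependence.

\subsection{Three theorems}

For $h>0$ define
$$
g_1(h):=1\;,\qquad g_2(h):=\log(1/h)\;,\qquad g_d(h):=h^{2-d}\quad(d\ge3)\;.
$$
The first theorem gives the observation time which an accuracy $\vep$ requires.

\begin{thm}\label{thm:time}
There is a constant $C$ such that the following holds for all $T\ge1$.

a) We have $\calr(T,\Delta)\le\vep$ whenever $\vep\ge C\Delta/\log(1/\Delta)$ and
$$
T\;\ge\;C\,\big[\,g_d(\vep^{1/\beta})+\Delta\,\vep^{-2-d/\beta}\,e^{C\Delta/\vep}\,\big]\;.
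$$

b) If $\calr(T,\Delta)<\vep$, then
$$
T\;\ge\;C^{-1}\big[\,g_d(\vep^{1/\beta})+\Delta\,\vep^{-2-d/\beta}\,e^{\Delta/(C\vep)}\,\big]\;.
$$
This remains true when the particle identities are observed.
\end{thm}

\begin{thm}\label{thm:rate}
There is $T_0=T_0(d,\beta,L,M)$ such that for every $K<\infty$, uniformly in $T_0\le T\le\Delta^{-K}$,
$$
\calr(T,\Delta)\;\asymp\;\Big(\frac{\Delta}{T}\Big)^{\frac{\beta}{2\beta+d}}+\frac{\Delta}{\log(e+T\Delta^{1+d/\beta})}+
\begin{cases}0&d=1\;,\\ e^{-\gamma T}&d=2\;,\\ T^{-\beta/(d-2)}&d\ge3\;.\end{cases}
$$
The implied constants depend on $(d,\beta,L,M,K)$. For $d=2$, the constant $\gamma>0$ may differ between the upper and the lower bound. The lower bound holds for all $T\ge1$.
\end{thm}

Thus for $d\ge3$ the regression rate is correct exactly for $\Delta^{-(d-2)/(2\beta+2)}\lesssim T\lesssim\Delta^{-1-d/\beta}$. For $d=1$, a single stopping time serves all points of an interval, as in \cite{HHB-19}. An affine change of the space variable reduces any bounded interval to the one below.

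\begin{thm}\label{thm:d1}
Let $d=1$. There are a stopping time $\tau$ with $\sup_\Theta E_\theta(\tau)\le C$ and estimators $\widehat a(x)$ based on $\eta_0,\eta_\Delta,\ldots,\eta_\tau$ such that
$$
\sup_{\theta\in\Theta}\;\sup_{|x|\le1/2}\;E_\theta|\widehat a(x)-a(x)|^2\;\le\;C\,\Delta^{\frac{2\beta}{2\beta+1}}\;.
$$
By theorem \ref{thm:rate}, this order cannot be improved in bounded expected time.
\end{thm}

\begin{rem}
i) The lower bounds cover deterministic horizons. Conversely, by Markov's inequality our procedures stop before time $AT$ with probability at least $1-1/A$.

ii) For $d\ge2$ and bounded $T$, the risk does not tend to $0$ with $\Delta$. The reason is that it takes a time of order $g_d(h)$ to see a particle in a ball of radius $h$. Accordingly, the remark in section 4.2 of \cite{HHB-19} that shrinking cells are filled in bounded expected time has to be restricted to $d=1$.

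iii) Some questions remain open. If $T$ exceeds every power of $1/\Delta$, we prove only $\Delta/\log T\lesssim\calr(T,\Delta)\lesssim\Delta/\log(1/\Delta)$. We do not identify $\gamma$ for $d=2$. Our procedures use $\beta$ and $L$, and their constants are poor when the population is typically large.
\end{rem}

\subsection{Proof of theorem \ref{thm:rate} from theorem \ref{thm:time}}

Put $n:=T\Delta^{1+d/\beta}$. For fixed $A>0$, let $\vep_A$ solve $T=A\Delta\vep^{-2-d/\beta}e^{A\Delta/\vep}$. With $x=\Delta/\vep$ this reads $n=Ax^{2+d/\beta}e^{Ax}$. Hence $x\asymp n^{\beta/(2\beta+d)}$ for $n\le1$ and $x\asymp\log(e+n)$ for $n\ge1$, so that
$$
\vep_A\;\asymp\;\Delta n^{-\frac{\beta}{2\beta+d}}+\frac{\Delta}{\log(e+n)}\;=\;\Big(\frac\Delta T\Big)^{\frac{\beta}{2\beta+d}}+\frac{\Delta}{\log(e+n)}\;.
$$
For $d\ge2$ let $\vep'_A$ solve $T=Ag_d(\vep^{1/\beta})$, and for $d=1$ put $\vep_A'=0$. Part b) gives $\calr\ge\vep_0\wedge(\vep_{1/C}\vee\vep'_{1/C})$, which is the lower bound. For the upper bound take $T_0=2C$, and apply part a) to the largest of $\vep_{2C}$, $\vep'_{2C}$ and $C\Delta/\log(1/\Delta)$. If this number exceeds $\vep_0$, use a constant estimator. Finally, $T\le\Delta^{-K}$ implies $\log(e+n)\lesssim\log(1/\Delta)$. \halmos

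\section{Regression schemes filled from one-particle configurations}\label{sec:scheme}

This section reduces the upper bounds to the construction of bounded responses with small bias.

\subsection{The scheme: construction and properties}\label{sub:scheme}

Let $\phi(z)$ be the vector of monomials of degree at most $\beta'$. Choose finitely many points in the interior of $B_1$ at which no nonzero polynomial of degree at most $\beta'$ vanishes simultaneously. Around them, by continuity, there are disjoint balls $U_1,\ldots,U_J\subset B_1$ of some radius $r_0$ such that
\begin{equation}\label{eq:gram}
\sum_{j=1}^J\phi(z_j)\phi(z_j)^\top\ge I/C\qquad\mbox{whenever }z_j\in U_j\;,\;1\le j\le J\;.
\end{equation}

\begin{defn}
Let $0<h\le\frac12$, $N\in\bbn$, and $s\in\Delta\bbn$ with $s\le1$. A time $t\in s\bbn_0$ is a {\em visit} to $A\subset E$ if $\eta_t$ consists of exactly one particle and this particle lies in $A$. The {\em $(h,N,s)$-scheme}, started at a stopping time, selects from then on the first $N$ visits to each cell $hU_j$. We write $t_1<\ldots<t_{JN}$ for the selected times and put $X_\alpha:=\eta_{t_\alpha}$. The scheme is {\em complete} at time $t_{JN}+s$.
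\end{defn}

\begin{prop}\label{prop:fill}
The $(h,N,s)$-scheme started at time $0$ is complete after an expected time of at most
$$
C\,[\,g_d(h)+Ns\,h^{-d}\,]\;.
$$
If a scheme with step $\Delta$ is followed on completion by a second scheme, the expected total time is at most the sum of the two bounds.
\end{prop}

\begin{lemma}\label{lem:ls}
Let $f$ have $C^\beta$-norm at most $C$ on $B_1$. Let $Y_\alpha$ be $\calf_{t_\alpha+s}$-measurable, with $|Y_\alpha|\le A$ and $E(Y_\alpha|\calf_{t_\alpha})=f(X_\alpha)+r_\alpha$. Let $f^*$ be the least squares polynomial of degree at most $\beta'$ for the pairs $(X_\alpha,Y_\alpha)$. Then for $p\in\{2,4\}$
$$
\Big\|\sup_{B_h}|f^*-f|\Big\|_{L^p}\le C\Big(h^\beta+\max_\alpha\|r_\alpha\|_{L^p}+AN^{-1/2}\Big)\;.
$$
\end{lemma}

\subsection{Proofs for section \ref{sub:scheme}}

\pf{Proof of proposition \ref{prop:fill}}
1) Let $R_0$ be the first time $t\ge0$ with $\eta_t=\delta$, and let $R_1<R_2<\ldots$ be the subsequent returns to $\delta$. The cycles between these times are i.i.d. We claim
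\begin{equation}\label{eq:cycle}
E(R_0)+E(R_1-R_0)\le C\;.
\end{equation}
The number of living families is Poisson distributed. So the stationary probability of $\delta$ is $\pi=e^{-cE\zeta}\ge1/C$, and the process started in $\delta$ is void at time $t$ with probability $u(t)=\exp(-c\int_0^tP(\zeta>r)dr)$. We have $u\ge\pi$ and $\int_0^\infty(u-\pi)\le cE(\zeta^2)/2\le C$. By the strong Markov property,
$$
\pi t=E\int_0^{(t-R_0)^+}u\;\le\;\pi E(t-R_0)^++C\;,\qquad
\pi t\le\int_0^tu\;\le\;\frac1c+\pi E(t-(R_1-R_0))^++C\;.
$$
Rearranging and letting $t\to\infty$ proves \eqref{eq:cycle}.

2) Let $q_t(x,y)$ be the transition density of $\xi$ killed on leaving $B_{2M}$. On this ball, (H1) allows us to write the generator in divergence form, uniformly elliptic and with bounded coefficients. Aronson's Gaussian upper bound and interior lower bound for such operators \cite{Ar-68} give
$$
q_t(x,y)\le Ct^{-d/2}\quad(0<t\le3)\;,\qquad q_t(x,y)\ge1/C\quad(1\le t\le3,\;x,y\in B_M)\;.
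$$
Fix a cell. Let $V_n$ count the visits to it which the first immigrant of cycle $n$ makes before it reaches age $3$, before it leaves $B_{2M}$, and before any further branching or immigration. Write $E'$ for expectation given the past and the arrival time of this immigrant. At least $1/s$ grid times correspond to ages in $[1,3]$, and further events occur at rate at most $2L$. Thus $E'V_n\ge h^d/(Cs)$. The Markov property at the earlier of two visits gives
$$
E'V_n^2\le2E'V_n\Big(1+\sum_{1\le i\le3/s}\min\{1,Ch^d(is)^{-d/2}\}\Big)\le\frac A2\,E'V_n\;,\qquad A:=C\Big(1+\frac{h^dg_d(h)}{s}\Big)\;,
$$
because $\int_0^3\min\{1,h^dt^{-d/2}\}dt\le Ch^dg_d(h)$. Consequently
$$
E'(V_n\wedge A)\ge E'V_n-E'V_n^2/A\ge h^d/(Cs)\;.
$$

3) Let $\nu$ be the first $n$ with $\sum_{i\le n}(V_i\wedge A)\ge N$. Up to $\nu$ this sum stays below $N+A$, so optional stopping yields
$$
E\nu\le Cs\,h^{-d}(N+A)\le C\,[\,g_d(h)+Ns\,h^{-d}\,]\;.
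$$
Apply this to the $J$ cells one after the other, and then to the cells of a second scheme. Its visits in later cycles come at least $\Delta$ after the last visit of the first scheme. Wald's identity and \eqref{eq:cycle} finish the proof. \halmos

\pf{Proof of lemma \ref{lem:ls}}
By \eqref{eq:gram}, the matrix $\Gamma=\sum_\alpha\phi(X_\alpha/h)\phi(X_\alpha/h)^\top$ satisfies $\Gamma\ge NI/C$ surely. Let $f_0$ be the Taylor polynomial of $f$ at $0$ of degree $\beta'$, so that $|f-f_0|\le Ch^\beta$ on $B_h$. Then
$$
(f^*-f_0)(y)=\phi(y/h)^\top\Gamma^{-1}\sum_\alpha\phi(X_\alpha/h)\big[(f-f_0)(X_\alpha)+r_\alpha+\big(Y_\alpha-E(Y_\alpha|\calf_{t_\alpha})\big)\big]\;.
$$
Since $t_{\alpha+1}\ge t_\alpha+s$, the last terms contribute martingale differences bounded by $CA$. By Burkholder's inequality their sum has $L^p$-norm at most $CA\sqrt N$. \halmos

\section{Responses with small bias, and the upper bounds}\label{sec:upper}

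We construct one response with bias $\calo(\Delta)$, and one which reduces the bias by a factor $\La$ at a cost exponential in $\La$.

\subsection{Two responses}\label{sub:resp}

Under $E_y$, the process starts from one particle at $y\in B_1$. For $\vth>0$ put
$$
Z^\vth_t:=(\eta_{\vth^2t}-y)/\vth\;,
$$
with the convention that $g(Z_t^\vth):=0$, for every function $g$, unless $\eta_{\vth^2t}$ has exactly one particle.

\begin{prop}\label{prop:first}
For every even Schwartz function $f$ we have $|E_yf(Z_1^{\sqrt\Delta})-\int f\varphi_{a(y)}|\le C_f\,\Delta$, uniformly in $y\in B_1$ and $\theta\in\Theta$.
\end{prop}

The second response uses a preliminary guess $\Sigma$ for $a(y)$.

\begin{prop}\label{prop:second}
There is a constant $C$ with the following property. For $1\le\La\le C^{-1}\log(1/\Delta)$ there are $s\in\Delta\bbn$ with $s\le\Delta e^{C\La}$ and statistics $Y(v,\Sigma)$ of $\eta_0,\eta_\Delta,\ldots,\eta_s$, measurable in the unit vector $v$ and in $\Sigma\in\calm$, such that $|Y(v,\Sigma)|\le e^{C\La}$ and
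$$
\big|E_yY(v,\Sigma)-v^\top a(y)v\big|\;\le\;C\,\frac{\Delta+D}{\La}+e^{C\La}(\Delta+D)(\sqrt\Delta+D)\;,\qquad D:=|\Sigma-a(y)|\;,
$$
for all $y\in B_1$ and $\theta\in\Theta$.
\end{prop}

Here is the construction. Let $P_t$ be convolution with $\varphi_{t\Sigma}$. Put $u:=\sqrt\La\,v$ and $\lambda:=\frac12u^\top\Sigma u$. Fix a smooth probability density $\psi$ supported in $B_1$, and put $\psi_\La(z):=\La^{d/2}\psi(\sqrt\La z)$. Define $\omega$ by
$$
\widehat\omega(\xi):=e^\lambda\,\mathsf B\big(\lambda-\tfrac12\xi^\top\Sigma\xi\big)\,\widehat{\psi_\La}(\xi+u)\;,\qquad \mathsf B(x):=\frac{x}{e^x-1}\;.
$$
Taking Fourier transforms shows that
\begin{equation}\label{eq:omega}
\int_0^1e^{-(1-r)\lambda}P_r\omega(z)\,dr=\psi_\La(z)\,e^{-iu\cdot z}\;.
\end{equation}
The function $\mathsf B$ is smooth on $\bbr$, and its derivatives of every positive order are bounded. Hence each Schwartz seminorm of $\omega$ is at most $e^{C\La}$, with $C$ depending on the seminorm. We can therefore choose an integer $m$, with $2\le m\le e^{C\La}$ and independent of $(v,\Sigma)$, such that
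\begin{equation}\label{eq:m}
\La\int|\omega(z)|\,(1+|z|)^3\,dz\le m\;.
\end{equation}
Put $k:=m^2$, $s:=9(k+1)\Delta$, and
\begin{gather}
f(z):=e^{iu\cdot z}\chi(z/m)\;,\qquad w(z):=\frac{\omega(z)\chi(z/m)}{\varphi_{k\Sigma}(z)}\;,\qquad
F_\vth:=w(Z_k^\vth)\,\big[f(Z^\vth_{k+1})-P_1f(Z^\vth_k)\big]\;,\nonumber\\
Y(v,\Sigma):=v^\top\Sigma v-\frac2\La\,{\rm Re}\big[\,3F_{\sqrt\Delta}-3F_{2\sqrt\Delta}+F_{3\sqrt\Delta}\,\big]\;.\label{eq:Y}
\end{gather}
The first $k$ time units in $F_\vth$ spread out the starting point of the increment, so that we can integrate it against $\omega$. The combination in \eqref{eq:Y} is a Richardson extrapolation.

\subsection{Proofs for section \ref{sub:resp}}

We first record a classical consequence of Levi's parametrix method.

\begin{lemma}\label{lem:tv}
For $x\in B_2$ and $t\le1$, the law of $\xi_t$ started at $x$ is within $C\sqrt t$ of $\mathcal N(x,ta(x))$ in total variation.
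\end{lemma}

\pf{Proof}
The diffusion leaves $B_3$ before time $t$ with probability at most $Ct$. We may thus compose $b$ and $\sigma$ with the projection onto $B_3$, which makes them bounded and Lipschitz and makes $a$ uniformly elliptic. For continuous $g$ with $|g|\le1$ put $U(t,x)=\int\varphi_{ta(z)}(z-x)g(z)dz$. This function extends continuously to $U(0,\cdot)=g$. With $\call$ the generator of $\xi$,
$$
|(\partial_t-\call)U|=\Big|\int\Big[\tfrac12(a(z)-a(x)):\nabla_x^2-b(x)\cdot\nabla_x\Big]\varphi_{ta(z)}(z-x)\,g(z)\,dz\Big|\le Ct^{-1/2}\;.
$$
It\^o's formula gives $|E_xg(\xi_t)-U(t,x)|\le C\sqrt t$. Since $a$ is Lipschitz, we also have $\int|\varphi_{ta(z)}-\varphi_{ta(x)}|(z-x)\,dz\le C\sqrt t$. \halmos

\pf{Proof of propositions \ref{prop:first} and \ref{prop:second}}
Let $\vth\in\{\sqrt\Delta,2\sqrt\Delta,3\sqrt\Delta\}$. By the restriction on $\La$ we may assume $2m\vth\le1$.

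1) Let $(S_t)$ be the semigroup of $Z^\vth$, killed when the number of particles first differs from one. Its generator is $\frac12\Sigma:\nabla^2+\vth\call_1+\call_2$ where, with $x=y+\vth z$,
\begin{align*}
\call_1g(z)&=\tfrac12(z\cdot\nabla a(y)):\nabla^2g(z)+b(y)\cdot\nabla g(z)\;,\\
\call_2g(z)&=\tfrac12\big[a(x)-\Sigma-\vth z\cdot\nabla a(y)\big]:\nabla^2g(z)+\vth\,[b(x)-b(y)]\cdot\nabla g(z)\\
&\qquad+\vth^2\Big[\kappa(x)p_1(x)\int g(z+x'/\vth)\,K_2((x,1),dx')-(c+\kappa(x))g(z)\Big]\;.
\end{align*}
The operator $\call_1$ does not depend on $\vth$. We have $|a(x)-a(y)-(x-y)\cdot\nabla a(y)|\le C|x-y|^2$ for all $x\in E$: for $|x-y|\le1$ because $\beta\ge2$, and otherwise because $a$ grows at most quadratically. Therefore
\begin{equation}\label{eq:L2}
\big|\call_2g(z)-\tfrac12(a(y)-\Sigma):\nabla^2g(z)\big|\le C\vth^2\big(|z|^2|\nabla^2g(z)|+|z|\,|\nabla g(z)|+\|g\|_\infty\big)\;.
\end{equation}
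A branching or immigration event occurs before time $\vth^2t$ with probability at most $2L\vth^2t$. So lemma \ref{lem:tv} gives, for bounded measurable $g$,
\begin{equation}\label{eq:tv}
|S_tg(z)-P_tg(z)|\le C(m\vth+D)\,\|g\|_\infty\;,\qquad t\le k\;,\;|z|\le2m\;.
\end{equation}

2) Write $\calo^*(x)$ for a term bounded by $e^{C\La}x$. Call a family of Schwartz functions {\em tame} if it does not depend on $\vth$ and each seminorm is $\calo^*(1)$. The functions $f$ and $w$ are tame; for $w$, note that on $B_{2m}$ every derivative of $1/\varphi_{k\Sigma}$ is $\calo(m^d)$. In particular $|Y(v,\Sigma)|\le e^{C\La}$. Tameness is preserved by products, by $\call_1$, and for $t\le k$ by $P_t$ and by
$$
P_t':=\int_0^tP_r\call_1P_{t-r}\,dr\;.
$$
For tame $g$, \eqref{eq:L2} gives $\|\call_2g\|_\infty=\calo^*(\vth^2+D)$, and It\^o's formula gives
\begin{equation}\label{eq:duh}
S_tg=P_tg+\int_0^tS_r(\vth\call_1+\call_2)P_{t-r}g\,dr\;.
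\end{equation}
Hence $S_tg=P_tg+\calo^*(\vth+D)$ in sup norm. Inserting this in the $\call_1$-term of \eqref{eq:duh}, we get
\begin{equation}\label{eq:exp1}
S_tg=P_tg+\vth P_t'g+\calo^*(\vth^2+D)\;,\qquad t\le k\;.
\end{equation}
Take here a fixed even $g$, $\La=t=1$ and $\Sigma=a(y)$. As $\call_1$ turns even functions into odd ones, $P_1'g(0)=0$. Moreover, $Z^\vth$ and its killed version agree on $[0,t]$ unless at least two events occur. Since $\rho\le L$, this has probability at most $C\vth^4t^2$. Proposition \ref{prop:first} follows.

3) Put $\mathsf r:=(\vth+D)(\vth^2+D)$. By the last argument and the Markov property,
$$
E_yF_\vth=S_k\big[w\,(S_1f-P_1f)\big](0)+\calo^*(\mathsf r)\;.
$$
In \eqref{eq:duh} for $S_1f$, use \eqref{eq:exp1} on the $\call_1$-term and \eqref{eq:tv} on the $\call_2$-term. On $B_{2m}$, which contains the support of $w$, this yields
$$
S_1f-P_1f=\vth f_1+\vth^2f_2+G+\calo^*(\mathsf r)\;,\qquad G:=\int_0^1P_r\call_2P_{1-r}f\,dr\;,
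$$
with tame $f_1,f_2$ and $\|G\|_\infty=\calo^*(\vth^2+D)$. Now apply \eqref{eq:exp1} to $S_k[wf_1]$, and \eqref{eq:tv} to $S_k[w(\vth^2f_2+G)]$. By the definition of $w$,
\begin{equation}\label{eq:exp2}
E_yF_\vth=c_1\vth+c_2\vth^2+\int\omega(z)\chi(z/m)\,G(z)\,dz+\calo^*(\mathsf r)\;,
\end{equation}
where $c_1$ and $c_2$ do not depend on $\vth$.

4) We evaluate the integral. For $t\le1$,
$$
P_tf(z)-e^{-t\lambda}f(z)=e^{iu\cdot z}\int e^{iu\cdot x}\big[\chi(\tfrac{z+x}m)-\chi(\tfrac zm)\big]\varphi_{t\Sigma}(x)\,dx\;.
$$
This function and its first two derivatives are bounded by $C\La/m$. Put $G_0:=\int_0^1e^{-(1-r)\lambda}P_r\call_2f\,dr$. Then \eqref{eq:L2} shows
$$
m\,|G-G_0|(z)+|G_0(z)|\le C(\vth^2+D)\,\La\,(1+|z|)^2\;.
$$
Since $1-\chi(z/m)\le|z|/m$, \eqref{eq:m} allows us to replace the integral in \eqref{eq:exp2} by $\int\omega G_0$, with an error of at most $C(\vth^2+D)$. By symmetry of $P_r$ and \eqref{eq:omega},
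$$
\int\omega\,G_0=\int\psi_\La(z)\,e^{-iu\cdot z}\,\call_2f(z)\,dz\;.
$$
On the support of $\psi_\La$ we have $f(z)=e^{iu\cdot z}$ and $|z|\,|u|\le1$. There, the right hand side of \eqref{eq:L2} is at most $C\vth^2$, with no factor $\La$. We conclude that
$$
E_yF_\vth=c_1\vth+c_2\vth^2-\frac\La2\,v^\top(a(y)-\Sigma)v+\calo(\vth^2+D)+\calo^*(\mathsf r)\;.
$$
The weights $3,-3,1$ in \eqref{eq:Y} sum to one and annihilate both $\vth$ and $\vth^2$. This proves proposition \ref{prop:second}. \halmos

\subsection{Proofs of theorem \ref{thm:time} a) and theorem \ref{thm:d1}}

\pf{Proof of theorem \ref{thm:time} a)}
It suffices to reach the accuracy $C\vep$ and then to replace $\vep$ by $\vep/C$.

1) Let $\vep\ge\Delta$. For $f(z):=(1,zz^\top)e^{-|z|^2/2}$,
$$
\Phi(\Sigma):=\int f\varphi_\Sigma=\det(I+\Sigma)^{-1/2}\,\big(1\,,\,I-(I+\Sigma)^{-1}\big)\;.
$$
This map is smooth, and has a Lipschitz inverse on $\Phi(\calm)$. Extend the inverse to a Lipschitz map on the whole space, and project onto the convex set $\calm$; call the result $\Phi^-$. Run the $(h,N,\Delta)$-scheme with $h=\vep^{1/\beta}$ and $N=\lceil\vep^{-2}\rceil$. Fit polynomials $f^*$, component by component, to the responses $f((\eta_{t_\alpha+\Delta}-X_\alpha)/\sqrt\Delta)$, and put $\widetilde a:=\Phi^-\circ f^*$. Proposition \ref{prop:first} and lemma \ref{lem:ls}, applied to $\Phi\circ a$, give
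\begin{equation}\label{eq:pilot}
\Big\|\sup_{B_h}|\widetilde a-a|\Big\|_{L^4}\le C\vep\;.
\end{equation}
By proposition \ref{prop:fill}, the expected time is at most $C[g_d(\vep^{1/\beta})+\Delta\vep^{-2-d/\beta}]$.

2) Let $\vep<\Delta$ and $\La:=\Delta/\vep$. First run step 1) with accuracy $\Delta$ to obtain $\widetilde a$. Then run the $(h,N,s)$-scheme with $h=\vep^{1/\beta}$ and $N=\lceil e^{2C\La}\vep^{-2}\rceil$, where $s$ and $C$ are those of proposition \ref{prop:second}. Use the responses $Y(v,\widetilde a(X_\alpha))$, computed from $\eta_{t_\alpha},\ldots,\eta_{t_\alpha+s}$. The matrix $\widetilde a(X_\alpha)$ is $\calf_{t_\alpha}$-measurable, and by \eqref{eq:pilot} its error $D$ satisfies $\|D\|_{L^4}\le C\Delta$. So lemma \ref{lem:ls} applies to $v^\top av$ with
$$
\|r_\alpha\|_{L^2}\le C\Delta/\La+Ce^{C\La}\Delta^{3/2}\le C\vep\;,
$$
provided $\La$ is at most a sufficiently small multiple of $\log(1/\Delta)$. We thus estimate $v^\top a(0)v$ with $L^2$-error $C\vep$. Finitely many $v$ determine $a(0)$ by polarization. By proposition \ref{prop:fill}, the expected total time is at most $C[g_d(\vep^{1/\beta})+\Delta\vep^{-2-d/\beta}e^{C\La}]$. \halmos

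\pf{Proof of theorem \ref{thm:d1}}
1) Put $h=\Delta^{1/(2\beta+1)}$, $N=\lceil h/\Delta\rceil$ and $s=\Delta$. Cut $[-1,1]$ into open intervals of equal length $r\in[r_0h/2,r_0h]$. Let $\tau-\Delta$ be the first time at which each of them has had $N$ visits. For $|x|\le\frac12$, every cell $x+hU_j$ contains one of these intervals. So the scheme centred at $x$ is complete by time $\tau$, and step 1) above, with $\vep=h^\beta$, gives the asserted risk. By \eqref{eq:cycle} and Wald's identity, it remains to show that in each cycle, with conditional probability at least $1/C$, every interval gets at least $N/C$ visits.

2) Consider the event that the first immigrant of the cycle stays in $B_{2M}$ for one unit of time, that no further event occurs meanwhile, and that its local time is then at least $1/C$ on all of $[-1,1]$. This event has probability at least $1/C$. Indeed, by (H2) and Girsanov's theorem it suffices to consider the diffusion without drift, started in $B_M$. Until it leaves $B_{2M}$, this is a Brownian motion run at a speed in $[1/L,L]$. With probability at least $1/C$, the Brownian motion reaches $0$ before time $1/(2L)$ without leaving $B_{2M}$. From $0$ it has a fixed positive probability to cover $[-2,2]$ within time $1/(2L)$ and to stay in $B_{2M}$ for time $L$. Finally, Brownian local time is continuous, and positive in the interior of the range.

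3) Discarding an event whose probability tends to $0$ with $\Delta$, uniformly in $\theta$, we may also assume that the path oscillates by at most $\Delta^{0.45}$ over times $\Delta$. Let $g$ be the tent function of height $1$ over one of the intervals. Then $\int_0^1g(\xi_t)dt\ge r/C$. The Riemann sum along the observation grid differs from this integral by at most $2\Delta^{0.45}/r+2\Delta$, which is $o(r)$ since $r\ge\Delta^{1/5}/C$. So every interval gets at least $r/(C\Delta)\ge N/C$ visits. \halmos

\section{Lower bounds}\label{sec:lower}

All lower bounds come from pairs of models in which no family ever has more than one member.

\subsection{Three obstructions and a testing lemma}\label{sub:lower}

\begin{prop}\label{prop:lower}
There is a constant $C_0\ge1$ such that, with $\La:=\Delta/(C_0\vep)$, the inequalities $T\ge1$ and $\calr(T,\Delta)<\vep/5$ imply:

i) $\;T\ge g_d(\vep^{1/\beta})/C$;

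ii) $\;T\ge\Delta\vep^{-2-d/\beta}/C\;$ if $\La\le1$;

iii) $\;T\ge\Delta^{-1-d/\beta}e^{\La/C}/C\;$ if $\La\ge1$.

\noindent The same holds when the particle identities are observed.
\end{prop}

Since $\Delta\vep^{-2-d/\beta}=\Delta^{-1-d/\beta}(C_0\La)^{2+d/\beta}$, this proves theorem \ref{thm:time} b).

In a {\em line model}, $c=1$, and a particle dies without offspring at rate $1$ and is replaced by a single child at a position-dependent rate of at most $1$. A family then follows a jump diffusion for an independent standard exponential time $\zeta$. Consider two line models $\theta_0,\theta_1\in\Theta$ with the same $\Qi$, whose jump diffusions have semigroups $P_t^0$ and $P_t^1$. With $\mathsf d^2(P,Q):=1-\int\sqrt{dP\,dQ}$, which is bounded by the total variation distance, put
\begin{equation}\label{eq:I}
\cali:=\sup_{0<r\le\Delta}\mathsf d^2(\Qi P^0_r,\Qi P^1_r)+\frac1\Delta\sup_{t>0}\int[\Qi P^0_t](dx)\;\mathsf d^2\big(P^0_\Delta(x,\cdot),P^1_\Delta(x,\cdot)\big)\;.
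\end{equation}

\begin{lemma}\label{lem:test}
If the diffusion matrices satisfy $|a^0(0)-a^1(0)|\ge\vep$, and if $T\ge1$ and $\calr(T,\Delta)<\vep/5$, then $T\,\cali\ge1/640$. This holds with or without observed identities.
\end{lemma}

\subsection{Proofs for section \ref{sub:lower}}

\pf{Proof of lemma \ref{lem:test}}
We use the standard argument based on the Hellinger process (\cite{JS-03}, chapter V). Write $\mathbb P_0,\mathbb P_1$ for the two laws and $E_0$ for expectation under $\mathbb P_0$.

1) By Chebyshev's inequality there is a procedure with $E_0\tau\le T$ for which the event $G=\{|\widehat a-a^0(0)|<\vep/2\}$ satisfies
\begin{equation}\label{eq:G}
\mathbb P_0(G)\ge\tfrac34\;,\qquad\mathbb P_1(G)\le\tfrac14\;.
\end{equation}
Call a family {\em relevant} if it arrives no later than $\tau$ and dies after time $0$. Let $\Xi\ge0$ be a functional of a family whose conditional mean, given arrival time and life time, is at most $\overline\Xi(\zeta)$. The time $\tau$ remains a stopping time if the whole life of each family is revealed on its arrival. The compensation formula for the Poisson process of families, together with Campbell's formula for arrivals before $0$, thus gives
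\begin{equation}\label{eq:comp}
E_0\sum_{\rm relevant}\Xi\;\le\;E\big[(T+\zeta)\,\overline\Xi(\zeta)\big]\;.
\end{equation}

2) Let $\calg_0$ be generated by all arrival times and life times; these have the same law in both models. Take the families which die after time $0$ in order of arrival. Reveal their positions at the times of $\Delta\mathbb Z$ one by one, finishing each family before starting the next. This defines a filtration $(\calg_n)$. The number of positions belonging to families which arrive up to a given time is $\calg_0$-measurable. Hence the number $\nu$ of positions of relevant families is a $(\calg_n)$-stopping time, and $G\in\calg_\nu$.

Let $\mathsf d_n^2$ be the value of $\mathsf d^2$ for the two conditional laws of the $n$-th position given $\calg_{n-1}$, and put $A_n=\sum_{i\le n}\mathsf d_i^2$. By \eqref{eq:comp} with $\overline\Xi(\zeta)=(1+\zeta)\cali$, we have $E_0A_\nu\le(2T+3)\cali\le5T\cali$.

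3) Let $\nu'=\inf\{n:A_{n+1}>\frac1{32}\}$, which is a stopping time, and let $\ell_n$ be the likelihood ratio on $\calg_n$. The process $\sqrt{\ell_n}/\prod_{i\le n}(1-\mathsf d_i^2)$, stopped at $\nu'$, is a $\mathbb P_0$-martingale with mean one. So $E_0\sqrt{\ell_{n\wedge\nu'}}\ge1-\frac1{32}$, and on $\calg_{n\wedge\nu'}$ the two laws differ by at most $\sqrt{2/32}=\frac14$ in total variation. Apply this to $G\cap\{\nu\le n\wedge\nu'\}$ and let $n\to\infty$. With \eqref{eq:G},
$$
\tfrac14\le\mathbb P_0(\nu>\nu')=\mathbb P_0(A_\nu>\tfrac1{32})\le160\,T\cali\;.
$$
\halmos

\pf{Proof of proposition \ref{prop:lower} i) and ii)}
1) Let $\Qi$ be uniform on $\{2\le|x|\le3\}$. Fix a smooth vector field $V_0$, supported in $B_1$, with $V_0(x)=x$ near $0$. For small $\vep$,
$$
\Psi(x):=x+\vep h\,V_0(x/h)
$$
is a diffeomorphism which equals the identity outside $B_h$. In $\theta_0$ a family follows a Brownian motion $W$, and in $\theta_1$ it follows $\Psi^{-1}(W)$. By It\^o's formula, the coefficients of $\theta_1$ are $\sigma(x)=(I+\vep\nabla V_0(x/h))^{-1}$ and $b(x)=\vep h^{-1}b_\vep(x/h)$, where $b_\vep$ and each of its derivatives are bounded uniformly in $\vep$. As $\beta\ge2$, there is a constant $C_1\ge1$ such that both models belong to $\Theta$ whenever
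\begin{equation}\label{eq:h}
C_1\vep^{1/\beta}\le h\le\tfrac12\;.
\end{equation}
Moreover $|a^0(0)-a^1(0)|=1-(1+\vep)^{-2}\ge\vep$. For i) and ii) we take $h=C_1\vep^{1/\beta}$.

2) Couple the two models through the same arrival times, life times and Brownian motions, and compute $\tau$ from $\theta_0$. The observations up to $\tau$ coincide unless some relevant family hits $B_h$. Let $\tau_h$ be the hitting time of $B_h$ by $W$, started from $\Qi$. Then \eqref{eq:G} and \eqref{eq:comp} give
$$
\tfrac12\le E\big[(T+\zeta)1_{\{\tau_h<\zeta\}}\big]\le CT\,E(e^{-\tau_h/2})\;.
$$
The function $U(x)=\int_0^\infty e^{-t/2}\varphi_t(x)dt$ is bounded on $\{|x|\ge2\}$ and is at least $g_d(h)/C$ on $B_h$. Since $e^{-t/2}U(W_t)$ is a supermartingale, $E(e^{-\tau_h/2})\le C/g_d(h)$. This proves i).

3) From now on we measure time in units of $\Delta$ and space in units of $\sqrt\Delta$. Then $\Psi(x)=x+V(x)$, with $V(x)=\vep HV_0(x/H)$ and $H:=h/\sqrt\Delta$. Let $p^0,p^1$ be the transition densities at time $1$. Lebesgue measure is invariant for $P^0_t$, and $\Qi$ has a bounded density in the original units. The coupling bounds the first term of \eqref{eq:I} by the probability of reaching the original unit ball within one step. Hence
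\begin{equation}\label{eq:I2}
\cali\le Ce^{-1/(C\sqrt\Delta)}+C\Delta^{d/2-1}\iint\big(\sqrt{p^1}-\sqrt{p^0}\big)^2dx\,dy\;.
\end{equation}
We have $|V(y)-V(x)|\le C\vep|y-x|$. Taylor's formula in $\vep$ therefore gives
\begin{align}
\varphi(\Psi y-\Psi x)\det\nabla\Psi(y)&=\varphi(y-x)+m(x,y)+m'(x,y)\;,\label{eq:taylor}\\
m(x,y)&:=(V(y)-V(x))\cdot\nabla\varphi(y-x)+{\rm div}V(y)\,\varphi(y-x)\;,\nonumber
\end{align}
with
\begin{equation}\label{eq:mbound}
\vep^{-1}|m(x,y)|+\vep^{-2}|m'(x,y)|\le Ce^{-0.45|y-x|^2}\,1_{\{x\in B_H\;{\rm or}\;y\in B_H\}}\;.
\end{equation}
The double integral in \eqref{eq:I2} is thus at most $\iint(m+m')^2/\varphi(y-x)\le C\vep^2H^d$. For $\vep\ge\Delta/C_0$ we get $\cali\le C\vep^{2+d/\beta}/\Delta$, and lemma \ref{lem:test} proves ii). \halmos

\pf{Proof of proposition \ref{prop:lower} iii)}
We keep the rescaled units, in which jump rates must not exceed $\Delta$. Let $\call_0$ be half the Laplacian, $(P_t)$ the heat semigroup, and $\check\chi$ the function with Fourier transform $\chi$. Put $A:=8(2+d/\beta)$. In steps 1)--4) we assume $1\le\La\le A\log(1/\Delta)$, and add jumps to the two models above in order to cancel $m$. We take
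$$
h:=C_1\Delta^{1/\beta}e^{\gamma\La}\;,
$$
with $0<\gamma\le1/(2\beta A)$ to be chosen in step 4). Then \eqref{eq:h} holds, $H\ge e^{\gamma\La}$, $\vep\le\Delta$ and $|V|\le C\sqrt\Delta$. The constants in steps 1)--3) do not depend on $\gamma$.

1) Put $k(z):=\La^{d/2}\check\chi(\sqrt\La z)e^{-10|z|^2}$ and $\calv:=V\cdot\nabla$. The operator $\calj f:=(\call_0\calv-\calv\call_0)(k*f)$ has the kernel
$$
j(x,y)=\sum_{l,n}\partial_lV_n(x)\,\partial_l\partial_nk(x-y)+\call_0V(x)\cdot\nabla k(x-y)\;,\qquad\int j(x,y)\,dy=0\;.
$$
Define nonnegative jump kernels and their generators by
$$
j_0(x,y):=|j(x,y)|+|j(y,x)|\;,\qquad j_1:=j_0+j\;,\qquad\calj_if(x):=\int j_i(x,y)[f(y)-f(x)]\,dy\;.
$$
Then $\calj_1-\calj_0=\calj$. We have $|j(x,y)|\le C\vep1_{B_H}(x)(|\nabla k|+|\nabla^2k|)(x-y)$. So the total jump rates are at most $C\vep\La=C\Delta/C_0$, which is at most $\Delta$ for $C_0$ large. With $w(x):=e^{-{\rm dist}(x,B_H)}$ we also get
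\begin{equation}\label{eq:j}
j_i(x,y)\le C\Delta\La^{d/2}\,w(x)\,\varphi_{1/16}(y-x)\;.
\end{equation}
Let $X^i$ have generator $\call_0+\calj_i$ and transition density $q_i$ at time $1$. A family follows $X^0$ in $\theta_0$, and $\Psi^{-1}(X^1)$ in $\theta_1$. These are line models in $\Theta$ with the same $b,\sigma,\Qi$ as before, and
$$
p^0(x,y)=q_0(x,y)\ge e^{-1}\varphi(y-x)\;,\qquad p^1(x,y)=q_1(\Psi x,\Psi y)\det\nabla\Psi(y)\;.
$$
As $j_0$ is symmetric, Lebesgue measure is still invariant for $P_t^0$. By \eqref{eq:j}, the jump rates outside the original unit ball are at most $Ce^{-1/(2\sqrt\Delta)}$. So \eqref{eq:I2} remains valid.

2) Expand $q_i(x,y)=\varphi(y-x)+\sum_{n\ge1}q_i^{(n)}(x,y)$, where $q_i^{(n)}$ is the kernel of the integral of $P_{r_0}\calj_iP_{r_1}\cdots\calj_iP_{r_n}$ over the simplex $r_0+\ldots+r_n=1$. For $r\le1$ we have
$$
\big(\varphi_r+\sqrt r\,|\nabla\varphi_r|\big)(z)\,e^{|z|}\le C\varphi_{1.1r}(z)\;,\qquad w(x+z)\le w(x)e^{|z|}\;.
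$$
Combine this with \eqref{eq:j}. For $n\le2$ the resulting Gaussians have variances in $[1,\frac54]$, and for $n\ge3$ we use $\|\calj_i\|\le2\Delta$. With gradients taken in $(x,y)$, this gives
\begin{gather*}
|q_i^{(1)}|+|\nabla q_i^{(1)}|\le C\Delta\La^{d/2}w(x)e^{-0.4|y-x|^2}\;,\qquad|q_i^{(2)}|\le C\Delta^2\La^dw(x)e^{-0.4|y-x|^2}\;,\\
\sum_{n\ge3}\int|q_i^{(n)}(x,y)|\,dy\le C\Delta^3\La^{d/2}w(x)\;.
\end{gather*}
Put $\mathsf e(x,y):=w(x)e^{-|y-x|^2/3}$. Using $|V|\le C\sqrt\Delta$, \eqref{eq:taylor} and \eqref{eq:mbound}, we obtain
\begin{equation}\label{eq:dec}
p^1-p^0=\widetilde m+r+r'\;,\qquad|r|\le C\Delta^{3/2}\La^d\,\mathsf e\;,\qquad\iint|r'|\le C\Delta^3\La^{d/2}H^d\;,
\end{equation}
where $\widetilde m:=m+q_1^{(1)}-q_0^{(1)}$.

3) The function $m$ is the kernel of $\calv P_1-P_1\calv$. Since convolution with $k$ commutes with $P_t$,
$$
\int_0^1P_t\calj P_{1-t}f\,dt=\int_0^1\frac{d}{dt}\,P_t\calv P_{1-t}(k*f)\,dt=(P_1\calv-\calv P_1)(k*f)\;.
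$$
As $k$ is even, it follows that
$$
\widetilde m(x,\cdot)=m(x,\cdot)-k*m(x,\cdot)\;.
$$
We bound this in two ways. First, \eqref{eq:mbound} and $\int|k(z)|e^{10|z|^2}dz\le C$ give $|\widetilde m|\le C\vep\,\mathsf e$.

Second, Taylor expansion of $V$ at $x$ shows that $m(x,x+z)=\pi_x(z)\varphi(z)+\calo(\vep H^{-8d})$, uniformly in $x$ and $z$. Here $\pi_x$ is a polynomial of degree at most $8d+1$ with coefficients $\calo(\vep)$. The transform $\widehat k=\chi(\cdot/\sqrt\La)*\varphi_{20}$ takes values in $[0,1]$, and $1-\widehat k(\xi)\le Ce^{-\La/C}$ for $|\xi|\le\sqrt\La/2$. Fourier inversion for $\pi_x\varphi-k*(\pi_x\varphi)$ therefore yields
$$
|\widetilde m|\le C\vep\,(e^{-\La/C}+H^{-8d})\;.
$$
Take the geometric mean of the two bounds, with weights $\frac78$ and $\frac18$. Since $\frac7{12}>\frac12$, we have $\iint\mathsf e^{7/4}/\varphi(y-x)\le CH^d$. So for some constant $C_2$,
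\begin{equation}\label{eq:mt}
\iint\frac{\widetilde m(x,y)^2}{\varphi(y-x)}\,dx\,dy\le C\Delta^2H^d\,(e^{-\La/C_2}+H^{-2d})\;.
\end{equation}

4) Distinguishing whether or not $|r'|\le|\widetilde m+r|$, we see that
$$
\big(\sqrt{p^1}-\sqrt{p^0}\big)^2\le\min\Big\{\frac{(p^1-p^0)^2}{p^0}\,,\,|p^1-p^0|\Big\}\le\frac{4(\widetilde m+r)^2}{p^0}+2|r'|\;.
$$
By \eqref{eq:I2}, \eqref{eq:dec} and \eqref{eq:mt},
$$
\cali\le C\Delta^{1+d/\beta}e^{d\gamma\La}\big[\,e^{-\La/C_2}+e^{-2d\gamma\La}+\Delta\La^{2d}\,\big]\;.
$$
Here $\Delta\La^{2d}\le Ce^{-\La/(2A)}$. Choose $\gamma$ so small that also $2d\gamma\le\min\{1/C_2,1/(2A)\}$. Then $\cali\le C\Delta^{1+d/\beta}e^{-d\gamma\La}$, and lemma \ref{lem:test} gives iii).

5) For $\La\ge A\log(1/\Delta)$ no localization is needed, and we use two L\'evy processes in the manner of \cite{JR-14}. Put $k_0(z):=\La^{d/2}\check\chi(\sqrt\La z)$ and $j:=\vep\call_0k_0$. This function is even, has integral $0$, and satisfies $\|j\|_1\le C\vep\La\le\Delta$ for $C_0$ large. In $\theta_0$, take $a^0\equiv I$ and the L\'evy density $j^+$. In $\theta_1$, take $a^1\equiv(1+\vep)I$ and the L\'evy density $j^-$. In both, $b\equiv0$ and $\Qi$ has density $\varphi$ in the rescaled units. These are line models in $\Theta$.

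The generators differ by $f\mapsto\vep\call_0(f-k_0*f)$, so
$$
P^1_tf-P^0_tf=\vep\int_0^tP^1_rP^0_{t-r}\,\call_0(f-k_0*f)\,dr\;.
$$
All these operators commute. In both terms of \eqref{eq:I} the integrand contains a convolution factor $\varphi$: it comes from $\Qi$ in the first term, and from $P^1_rP^0_{1-r}$ in the second. Hence
$$
\cali\le C\Delta^{-1}\|\call_0(\varphi-k_0*\varphi)\|_1\le C\Delta^{-1}e^{-\La/4}\;.
$$
The last inequality holds because $|\xi|^2e^{-|\xi|^2/2}(1-\chi(\xi/\sqrt\La))$ and its derivatives up to order $d+1$ have $L^1$-norm at most $Ce^{-\La/4}$. By lemma \ref{lem:test} and the choice of $A$,
$$
T\ge\Delta e^{\La/4}/C\ge\Delta^{-1-d/\beta}e^{\La/8}/C\;.
$$
\halmos

\end{document}
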